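\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\what}[1]{\widehat{#1}}
\newcommand{\indic}[1]{\mathbf{1}\{#1\}}
\newcommand{\linf}[1]{\|#1\|_\infty}
\newcommand{\Pbar}{\overline{P}}

\begin{document}

\title{A Short Proof of Sample-Conditional Weighted Coverage\\
  for Quantile Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Duchi showed that quantile regression on a validation sample gives
  prediction sets whose weighted coverage, conditional on that sample, is
  minimax optimal up to a logarithm, simultaneously over a linear class of
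  weights. We give a short, self-contained proof. A threshold with poor
  coverage can be ruled out by a single weight, so no uniform convergence over
  the weights is needed. What remains is Chernoff's method, Jensen's
  inequality, and a count of the cells of a hyperplane arrangement. The
  resulting bound has explicit constants and is somewhat stronger than the
  original. We also correct the hypothesis on ties in the two-sided statements.
\end{abstract}

\section{Introduction and background}

Split conformal prediction~\cite{VovkGaSh05} turns a fixed score function
$s : \mc{X} \times \mc{Y} \to \R$ and an i.i.d.\ validation sample
$(X_i, Y_i)_{i=1}^n$ into a set that should miss a new outcome $Y_{n+1}$ with
probability about $\alpha \in (0,1)$. No informative distribution-free method
can guarantee this at every value of a continuous covariate
$X_{n+1}$~\cite{Vovk12, BarberCaRaTi21}. Jung et al.~\cite{JungNoRaRo23} ask
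instead for coverage on each of a collection of groups, and Gibbs, Cherian, and
Cand\`es~\cite{GibbsChCa25} for coverage under each of a linear family of
reweightings of $X$.

Both requests lead to quantile regression~\cite{KoenkerBa78}. Given features
$\phi : \mc{X} \to \R^d$, write $S_i = s(X_i, Y_i)$,
$h_\theta(x) = \langle \theta, \phi(x) \rangle$, and
$\ell_\alpha(y) = \alpha (y)_+ + (1 - \alpha)(-y)_+$, and set
\begin{equation}
  \label{eqn:estimator}
  \what{\theta} \in \mathop{\rm argmin}_{\theta \in \R^d}
  \sum_{i=1}^n \ell_\alpha(h_\theta(X_i) - S_i),
  \qquad
  \what{C}(x) = \{y \in \mc{Y} \mid s(x, y) \le h_{\what{\theta}}(x)\}.
\end{equation}
The minimizer need not be unique, and we allow any measurable choice.

\subsection{Sample-conditional weighted coverage}

Let $\mc{V}$ be the space of bounded functions of the form
$w(x) = \langle u, \phi(x) \rangle$, with norm $\linf{w} = \sup_x |w(x)|$. Let
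$P$ be the law of $Z = (X, S)$ and $P_n$ the empirical distribution of the
$Z_i = (X_i, S_i)$. We write $Pf = \int f \, dP$, and conditioning on $P_n$
means conditioning on the sample. The quantity of interest is the weighted
excess miscoverage
\begin{equation*}
  \Delta(w) = \E\left[w(X_{n+1})
    \left(\indic{Y_{n+1} \notin \what{C}(X_{n+1})} - \alpha\right)
    \mid P_n\right].
\end{equation*}

The main result of Duchi~\cite[Theorem~2]{Duchi25} is the following. Take any
family of weights in $\mc{V}$ with norm at most $b_\phi$, let $t \ge 0$, and put
$\epsilon = (d \log n + t)/n$. With probability at least
$1 - 2(1 + \log_2 n) e^{-t} - e^{-d \log n - t}$, every nonnegative weight in
the family satisfies
\begin{equation}
  \label{eqn:target}
  \Delta(w) \le c \left[\sqrt{\alpha \linf{w} \, Pw \cdot \epsilon}
    + b_\phi \epsilon\right],
\end{equation}
where $c$ is a numerical constant. Under a hypothesis on ties, which we examine
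in Section~\ref{sec:ties}, the same bound holds for $-\Delta(w)$. If $\phi$
also contains an intercept, then
$|\Delta(w)| \le c[\linf{w} \sqrt{\alpha \epsilon} + b_\phi \epsilon]$ for
weights of arbitrary sign~\cite[Theorem~3]{Duchi25}. The lower bound of Areces
et al.~\cite{ArecesChDuKu24} shows that the rate is optimal up to the
logarithm.

\subsection{Earlier arguments and our approach}

The proof in~\cite{Duchi25} controls $(P_n - P) f$, relative to the second
moment of $f$, uniformly over all products
$f = w(x) \indic{s > h_\theta(x)}$. It uses a VC bound for product classes,
localized Rademacher complexities, Talagrand's inequality, peeling, and a
uniform lower bound on empirical second moments. One could shorten it with a
relative deviation inequality~\cite{AnthonySh93}, such as the one
Portier~\cite{Portier26} recently proved by elementary means for VC-subgraph
classes. That route still requires a self-normalized symmetrization, a count of
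the subgraphs of the products, and a second uniform bound to compare $P_n w$
with $Pw$.

We avoid all of these steps. To see why this is possible, imagine that there
are only finitely many thresholds $h_\theta$. Call $\theta$ bad if it
undercovers too much for some weight $w \ge 0$, and fix one such weight for
each bad $\theta$. This weight depends on $\theta$ and $P$, but not on the
sample. If $\theta$ minimizes the empirical loss, then its empirical excess
miscoverage for that weight is at most zero. This is a large deviation of a
single i.i.d.\ sum. A union bound over $\theta$ alone therefore gives a
guarantee for all weights at once. To obtain finitely many thresholds, we embed
the sample in a larger one.

For a constant threshold, reducing to one sum is Vovk's
argument~\cite{Vovk12}; see also~\cite[Section~2]{Duchi25}.
Pournaderi~\cite{Pournaderi26} extends it to one known weight, with a second
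moment calculation like ours. Testing a single separating direction is also the
usual way to obtain Chernoff bounds for convex sets (cf.~\cite{Csiszar84}).
Large auxiliary samples go back to Devroye~\cite{Devroye82}. The version we
use, with $k$ copies of each observation and a convexity step to return to $P$,
is due to Catoni~\cite{Catoni07}, and we phrase it through random selection as
in~\cite{SteinkeZa20}. Our contribution is to combine these devices so that the
complexity of the weights never enters.

\section{Weighted coverage revisited}
\label{sec:main}

Let $T_n = \#\{i \mid S_i = h_{\what{\theta}}(X_i)\}$ be the number of scores
that the fitted threshold interpolates. The following theorem makes no
assumption on $P$.

\begin{theorem}
  \label{theorem:main}
  Let $n \ge d$ and $t \ge 0$, and define
  \begin{equation*}
    r = \frac{2 d \log(n/d) + 4d + t}{n}
    \quad \mbox{and} \quad
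    \bar{r} = r + \frac{T_n}{n}.
  \end{equation*}
  Each of the following holds with probability at least $1 - e^{-t}$.
  \begin{enumerate}
  \item[(a)] For all nonnegative $w \in \mc{V}$,
    \begin{equation*}
      \Delta(w) \le 2 \sqrt{\alpha(1 - \alpha) \linf{w} \, Pw \cdot r}
      + 4 \linf{w} \, r.
    \end{equation*}
  \item[(b)] For all nonnegative $w \in \mc{V}$,
    \begin{equation*}
      |\Delta(w)| \le 2 \sqrt{\alpha(1 - \alpha) \linf{w} \, Pw \cdot \bar{r}}
      + 4 \linf{w} \, \bar{r}.
    \end{equation*}
  \end{enumerate}
\end{theorem}

\noindent
We prove the theorem in Sections~\ref{sec:blocks} and~\ref{sec:finish}. Signed
weights follow by linearity.

\begin{corollary}
  \label{corollary:signed}
  If $\mc{V}$ contains the constants, then on the event in part~(b), all
  $w \in \mc{V}$ satisfy
  \begin{equation*}
    |\Delta(w)| \le \linf{w}
    \left(4 \sqrt{\alpha(1 - \alpha) \bar{r}} + 8 \bar{r}\right).
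  \end{equation*}
\end{corollary}
\begin{proof}
  With $b = \linf{w}$, write $w = \frac12 (b + w) - \frac12 (b - w)$. The
  weights $b \pm w$ belong to $\mc{V}$ and take values in $[0, 2b]$. Apply
  part~(b) to each.
\end{proof}

These results contain inequality~\eqref{eqn:target} and, when $T_n \le d$, both
of its two-sided companions, with $c = 80$ and total failure probability
$2 e^{-t}$. Indeed, for $n \ge \max\{d, 2\}$ we have $r + d/n \le 10 \epsilon$.
If $2 \le n < d$, or if $n = 1$ and $t \ge \log 2$, then $\epsilon \ge \log 2$
and the trivial bound $|\Delta(w)| \le b_\phi$ suffices. If $n = 1$ and
$t < \log 2$, the probability claimed for~\eqref{eqn:target} is negative.

Theorem~\ref{theorem:main} also replaces $\alpha$ by $\alpha(1 - \alpha)$,
$\log n$ by $1 + \log(n/d)$ up to constants, and $b_\phi$ by $\linf{w}$, and it
removes the factor $\log_2 n$ from the failure probability. For example, on the
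event in part~(a), every group $G$ of positive probability whose indicator lies
in $\mc{V}$ satisfies
\begin{equation*}
  \P(Y_{n+1} \notin \what{C}(X_{n+1}) \mid X_{n+1} \in G, P_n)
  \le \alpha + 2 \sqrt{\frac{\alpha(1 - \alpha) r}{P(X \in G)}}
  + \frac{4 r}{P(X \in G)}.
\end{equation*}

\subsection{Proof of Theorem~\ref{theorem:main}: three lemmas}
\label{sec:blocks}

Define $\psi_\theta(x, s) = \indic{s > h_\theta(x)} - \alpha$ and
$\what{\psi} = \psi_{\what{\theta}}$, so that $\Delta(w) = P(w \what{\psi})$.
The first two lemmas are standard. One is the first-order condition for
quantile regression~\cite{KoenkerBa78, GibbsChCa25, Duchi25}, and the other is
the classical cell count (see, e.g., \cite{Cover65}).

\begin{lemma}
  \label{lemma:optimality}
  Every $w \in \mc{V}$ satisfies $P_n(w \what{\psi}) \le \linf{w} T_n / n$. If
  $w \ge 0$, then $P_n(w \what{\psi}) \le 0$.
\end{lemma}
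\begin{proof}
  Since $\ell_\alpha(y) = \alpha y + (-y)_+$, the right derivative at zero of
  $\delta \mapsto P_n \ell_\alpha(h_{\what{\theta}} + \delta w - S)$ is
  \begin{equation*}
    -P_n(w \what{\psi})
    + P_n\big((-w)_+ \indic{S = h_{\what{\theta}}(X)}\big).
  \end{equation*}
  It is nonnegative because $\what{\theta}$ is a minimizer.
\end{proof}

\begin{lemma}
  \label{lemma:count}
  For $m \ge d$ affine functions $a_1, \ldots, a_m$ on $\R^d$, the pattern
  $(\indic{a_j(\theta) > 0})_{j=1}^m$ takes at most $(em/d)^d$ values as
  $\theta$ varies.
\end{lemma}
\begin{proof}
  For any $m, d \ge 0$, let $N(m, d)$ be the largest possible number of
  patterns, so that $N(0, d) = N(m, 0) = 1$. Each pattern of
  $a_1, \ldots, a_{m-1}$ occurs on a convex set. If it extends in both ways,
  then $a_m$ is nonconstant and that set meets the hyperplane $\{a_m = 0\}$.
  Hence $N(m, d) \le N(m-1, d) + N(m-1, d-1)$, and induction gives
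  $N(m, d) \le \sum_{j \le d} \binom{m}{j}$. For $m \ge d \ge 1$, this is at
  most $(m/d)^d (1 + d/m)^m \le (em/d)^d$.
\end{proof}

The third lemma is the only probabilistic step. Set
\begin{equation*}
  k = \lceil n/d \rceil, \qquad
  \Pbar = \Big(1 - \frac{1}{k}\Big) P + \frac{1}{k} P_n, \qquad
  r_0 = \frac{d \log(2 e n^2 / d^2) + t}{n}.
\end{equation*}
The lemma compares two suprema instead of bounding the supremum of a
difference, which is why the size of the class does not appear.

\begin{lemma}
  \label{lemma:key}
  Fix a nonempty bounded set $\mc{W} \subset \mc{V}$. With probability at least
  $1 - e^{-t}$,
  \begin{equation*}
    \sup_{w \in \mc{W}} \left\{-\log \Pbar e^{-w \what{\psi}}\right\}
    \le \sup_{w \in \mc{W}} P_n(w \what{\psi}) + r_0.
  \end{equation*}
\end{lemma}
\begin{proof}
  Generate the sample by drawing an $n \times k$ array $A$ with i.i.d.\ entries
  from $P$ and then picking $Z_i$ uniformly from row $i$, independently across
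  rows. Let $Q_i$ be the empirical distribution of row $i$, and let
  $Q = \frac{1}{n} \sum_i Q_i$. For $\theta \in \R^d$ and a distribution $R$,
  define
  \begin{equation*}
    D(\theta) = \sup_{w \in \mc{W}} P_n(w \psi_\theta),
    \qquad
    F(\theta, R) = e^{-n D(\theta)}
    \sup_{w \in \mc{W}} \big(R e^{-w \psi_\theta}\big)^{-n}.
  \end{equation*}
  (The suprema are measurable, since a countable dense subset of $\mc{W}$ gives
  the same values.)

  First condition on the array. For any fixed $\theta$ and $w \in \mc{W}$,
  independence and the AM--GM inequality give
  \begin{equation*}
    \E\big[e^{-n D(\theta)} \mid A\big]
    \le \E\big[e^{-n P_n(w \psi_\theta)} \mid A\big]
    = \prod_{i=1}^n Q_i e^{-w \psi_\theta}
    \le \big(Q e^{-w \psi_\theta}\big)^n.
  \end{equation*}
  The left side does not involve $w$, so $\E[F(\theta, Q) \mid A] \le 1$. Now
  $F(\theta, Q)$ depends on $\theta$ only through the values of $\psi_\theta$
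  at the $nk \le 2n^2/d$ entries of $A$. By Lemma~\ref{lemma:count}, these form
  at most $M = (2 e n^2/d^2)^d$ patterns. Summing over one representative
  $\theta$ of each pattern gives $\E[F(\what{\theta}, Q)] \le M$.

  Next condition on the sample, which fixes $\what{\theta}$ and
  $D(\what{\theta})$. The entries that were not picked are still i.i.d.\ from
  $P$, so $Q$ has conditional mean $\Pbar$. Applying Jensen's inequality to
  $y \mapsto y^{-n}$ for each $w$ and then taking the supremum yields
  \begin{equation*}
    F(\what{\theta}, \Pbar) \le \E\big[F(\what{\theta}, Q) \mid P_n\big].
  \end{equation*}
  Thus $\E[F(\what{\theta}, \Pbar)] \le M$. By Markov's inequality,
  $F(\what{\theta}, \Pbar) \le M e^t = e^{n r_0}$ with probability at least
  $1 - e^{-t}$. Take logarithms and divide by $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}: a quadratic inequality}
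\label{sec:finish}

For part~(a), let $\mc{W} = \{w \in \mc{V} \mid 0 \le w \le 1\}$ and
$\rho = r$. For part~(b), let $\mc{W} = \{w \in \mc{V} \mid \linf{w} \le 1\}$
and $\rho = \bar{r}$. In either case, Lemma~\ref{lemma:optimality} gives
$\sup_{w \in \mc{W}} P_n(w \what{\psi}) \le \rho - r$. We work on the event of
Lemma~\ref{lemma:key}.

A function $f$ with values in $[-1, 1]$ satisfies $e^{-f} \le 1 - f + f^2$ and
$f - f^2 \in [-2, \frac14]$. Therefore
\begin{equation*}
  -\log \Pbar e^{-f} \ge 1 - \Pbar e^{-f}
  \ge \Pbar(f - f^2) \ge P(f - f^2) - \frac{9}{4k}.
\end{equation*}
Since $\log(2e) + \frac94 < 4$, we have $r_0 + \frac{9}{4k} \le r$. Taking
$f = w \what{\psi}$, we obtain
\begin{equation}
  \label{eqn:offset}
  \Delta(w) - P(w^2 \what{\psi}^2) \le \rho
  \quad \mbox{for all } w \in \mc{W}.
\end{equation}

Now let $w \in \mc{V}$ be nonnegative. We may assume that $\Delta(w) > 0$ in
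part~(a) and $\Delta(w) \ne 0$ in part~(b), and, by homogeneity, that
$\linf{w} = 1$. Put $\mu = |\Delta(w)|$ and $v = \alpha(1 - \alpha) Pw$. As
$\what{\psi}$ takes only the values $-\alpha$ and $1 - \alpha$, it satisfies
$\what{\psi}^2 = (1 - 2\alpha) \what{\psi} + \alpha(1 - \alpha)$, whence
\begin{equation*}
  P(w^2 \what{\psi}^2) \le P(w \what{\psi}^2) \le \mu + v.
\end{equation*}
For $\lambda = \Delta(w) / (2(\mu + v))$, the weight $\lambda w$ belongs to
$\mc{W}$. Substituting it in~\eqref{eqn:offset} gives
\begin{equation*}
  \rho \ge \lambda \Delta(w) - \lambda^2 (\mu + v)
  = \frac{\mu^2}{4(\mu + v)}.
\end{equation*}
Hence $\mu \le 2\rho + 2\sqrt{\rho^2 + \rho v} \le 2 \sqrt{\rho v} + 4 \rho$,
which proves both parts. \qed

\subsection{On ties}
\label{sec:ties}

The two-sided results in~\cite{Duchi25} are stated for scores that are almost
surely distinct. Their proofs use this hypothesis only to conclude that
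$T_n \le d$. That conclusion is correct when $\phi$ lists the indicators of a
partition, but in general both it and the two-sided bounds can fail.

For example, let $X$ be uniform on $[0, 1]$, $S = X$, and $\phi(x) = (1, x)$.
The scores are almost surely distinct, and for $n \ge 2$ the unique minimizer
is $h_{\what{\theta}}(x) = x$. Then $T_n = n$, the prediction set always
covers, and $\Delta(1) = -\alpha$. With $t = \log n$, the claimed bounds would
instead force $\Delta(1) \to 0$ in probability.

Some correction is therefore necessary. Theorem~\ref{theorem:main}(b) holds for
every distribution and gives the claimed rate whenever $T_n \le d$. A standard
sufficient condition, used also in~\cite{GibbsChCa25}, is that the law of $S$
given $X$ have no atoms. To check it, condition on $X_1, \ldots, X_n$. For any
set $I$ of $d + 1$ indices, there is a nonzero vector $(a_i)_{i \in I}$ with
$\sum_{i \in I} a_i \phi(X_i) = 0$. Interpolating all the scores in $I$ forces
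$\sum_{i \in I} a_i S_i = 0$. This has probability zero, because the scores are
conditionally independent and atomless. Thus $T_n \le d$ almost surely. In
particular, this holds after adding independent continuous noise to the scores.

\section{Conclusion and discussion}

Coverage for all weights at once does not require estimating all weighted
coverages at once. The linear structure of the weights enters through the
first-order condition, and the dimension enters the concentration step only
through the number of threshold patterns. The same lemma also gives the coarser
bounds of~\cite[Theorem~1]{Duchi25}, with their stated constants when
$n \ge 3d/2$; see Appendix~\ref{sec:coarse}. The pattern count is the only
source of the factor $\log(n/d)$, and our argument does not decide whether that
factor is necessary for the estimator~\eqref{eqn:estimator}.

\appendix

\section{The bounds without variance factors}
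\label{sec:coarse}

This appendix is not needed for Theorem~\ref{theorem:main}. If
$\|\phi(x)\|_2 \le b_\phi$ for all $x$ and $\|u\|_2 \le 1$, then
$w = \langle u, \phi \rangle$ has $\linf{w} \le b_\phi$. The next proposition
therefore gives the two inequalities of~\cite[Theorem~1]{Duchi25} for
$n \ge 3d/2$, the second under the corrected hypothesis $T_n \le d$.

\begin{proposition}
  Let $n \ge 3d/2$, $\tau \ge 0$, and $L = \sqrt{(d/n) \log(n/d)}$. Each of the
  following holds with probability at least $1 - e^{-n \tau^2}$.
  \begin{enumerate}
  \item[(a)] $\Delta(w) \le 2 \linf{w} (L + \tau)$ for all nonnegative
    $w \in \mc{V}$.
  \item[(b)] $|\Delta(w)| \le \linf{w} (3L + 3\tau + T_n/n)$ for all
    $w \in \mc{V}$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  If $3/2 \le n/d \le 8$, then $L \ge 1/2$ and both claims are trivial.
  Otherwise set $t = n \tau^2$, and note that $r_0 \le 3 L^2 + \tau^2$ and
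  $1/k \le L/4$. Take $\mc{W}$ as in Section~\ref{sec:finish}. For
  $w \in \mc{W}$, the function $f = w \what{\psi}$ takes values in an interval
  of length $\kappa$, where $\kappa = 1$ in part~(a) and $\kappa = 2$ in
  part~(b). For such a function, $Pf \le \Pbar f + \kappa/k$, and Hoeffding's
  lemma~\cite{Hoeffding63} states that
  $-\log \Pbar e^{-\lambda f} \ge \lambda \Pbar f - \lambda^2 \kappa^2/8$.
  Apply Lemma~\ref{lemma:key} to the class $\lambda \mc{W}$ with
  $\lambda = \sqrt{8 r_0}/\kappa$. On its event,
  \begin{equation*}
    \sup_{w \in \mc{W}} \Delta(w) - \sup_{w \in \mc{W}} P_n(w \what{\psi})
    \le \kappa \left(\sqrt{r_0/2} + \frac{1}{k}\right)
    \le \frac{3 \kappa}{2} (L + \tau).
  \end{equation*}
  Both claims follow from Lemma~\ref{lemma:optimality} and homogeneity, using
  $\mc{W} = -\mc{W}$ in part~(b).
\end{proof}

For $d \le n < 3d/2$, both bounds hold trivially once $\log(n/d)$ is replaced
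by $\log(en/d)$. Some such change is needed at $n = d$, where $L = 0$. Let $X$
be uniform on $\{1, \ldots, d\}$, let $S$ be independent of $X$ and uniform on
$[0, 1]$, and let $\phi(x) = (1, \indic{x = 2}, \ldots, \indic{x = d})$, so
that $\|\phi(x)\|_2 \le \sqrt{2}$. A minimizer may take the value $-1$ at every
unobserved $x$, and the total mass of these points tends to $1/e$ in
probability as $n = d \to \infty$. For $\alpha < 1/e$, this contradicts any
bound $\Delta(1) \le c\tau$ holding with probability $1 - e^{-n\tau^2}$, once
$\tau > 0$ is fixed and small enough.

\end{document}
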